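\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf Exact Microwave-induced Blocking of Ballistic Transport\\
in Multimode Quantum Microchannels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a monochromatic field can switch a ballistic channel with
arbitrarily many propagating modes from perfect transmission to exactly
zero conductance. For a round channel with a suitably shaped widening and
a circularly polarized field, this holds for the full time dependent
Schr\"odinger equation. All transverse modes and photon sidebands are
kept, and no adiabatic, rotating wave or Landau-Zener approximation is
made. The entire transmission matrix can be given a zero of any prescribed
order $p$ at the Fermi energy, so that the current vanishes at least as
the power $2p+1$ of the bias. The construction also applies to a planar
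channel with any finite number of sidebands retained, and it gives an
exact static mirror for all modes of a multimode waveguide.
\end{abstract}

An electron that crosses a mesoscopic conductor coherently can exchange
photons with an applied field along several interfering paths. In a
channel of varying width, a photon can transfer the electron from a
propagating mode to a reflected or trapped one \cite{HN,G94}. Gorelik,
Jonson and Shekhter \cite{GJS} found that repeated transitions of this kind
reflect the electron completely at certain energies. They considered one
propagating and one trapped mode, coupled by Landau-Zener transitions. In
their model blocking requires one real function of energy to change sign.
With more open modes or photon sidebands, a whole matrix of amplitudes has
to vanish at once.

Later work has established exact zeros in several settings. For static
scatterers with one open channel they are well understood
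\cite{Lee,ST,CN}. Chesnel and Nazarov \cite{CN} prove that they occur at a
Fano resonance without any spatial symmetry, and they leave the multimode
regime and multiple trapped modes as open questions. The transmission
zeros of multimode samples studied in \cite{KG} are zeros of the
determinant, at which generically one eigenchannel closes. Conditions for
a grating with several diffraction orders to reflect one given incident
wave are counted in \cite{grating}. With periodic driving, exact zeros are
known for a point impurity in a tight binding chain, where they occur with
at most two open sidebands \cite{Reyes}. Zeros of high order are known in
the Markovian model of an emitter chain coupled to a single mode
\cite{chain}. In this paper we obtain exact zeros of arbitrary order for
all incident modes and all outgoing sidebands simultaneously, in a channel
that is perfectly transparent in the dark.

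We consider noninteracting electrons in a round channel with parabolic
confinement. In units where $\hbar=2m^\ast=1$, and with
$\rho^2=y^2+z^2$, the Hamiltonian is
\begin{equation}\label{H}
H(t)=-\nabla^2+\tfrac14\Omega^2\rho^2+V(x,\rho)
+Ff(x)\,(y\cos\omega t+z\sin\omega t).
\end{equation}
The static potential $V$ shapes the widening and $f$ is the envelope of
the field. Both are even in $x$. We take $0<\omega<\Omega$, so that the
photon energy is below the mode spacing of the straight channel, and we
assume that $\omega/\Omega$ is irrational.

The undriven transverse modes $\chi^0_a$ are labelled by the numbers
$a=(a_+,a_-)$ of right and left circular quanta. They have energy
$\Omega(N_a+1)$ and angular momentum $l_a$, where $N_a=a_++a_-$ and
$l_a=a_+-a_-$. Their real radial parts $R_a(\rho)$ behave as
$\rho^{|l_a|}$ near the axis. If $N_F$ is the highest shell below the
Fermi energy $E_F>\Omega$, then $M=(N_F+1)(N_F+2)/2$ modes propagate.

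The Hamiltonian is static in the frame that rotates with the field. An
electron incident with energy $E=E_F+\delta$ and angular momentum $m$ has
energy $E-m\omega$ in that frame. We call the resulting stationary problem
sector $m$, where $|m|\le N_F$. Completing the square in the transverse
Hamiltonian brings it exactly to the form
\begin{equation}\label{rot}
\left[-\partial_x^2+\Delta^{(m)}+V+F(f-1)y-\delta\right]\psi=0 .
\end{equation}
The operator $\Delta^{(m)}$ is diagonal in the dressed modes
$\chi_a={\rm e}^{i\omega\xi z/2}\chi_a^0(y-\xi,z)$, with
\begin{gather}
\Delta^{(m)}_a=\Omega(N_a+1)-\omega(l_a-m)-\Lambda-E_F ,\label{Delta}\\
\xi=-\frac{2F}{\Omega^2-\omega^2},\qquad
\Lambda=\frac{F^2}{\Omega^2-\omega^2}.\nonumber
\end{gather}
Equation (\ref{rot}) and the modes are invariant under complex conjugation
combined with $z\to-z$. All matrix elements in this basis are therefore
real.

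Since $\Delta^{(m)}_a\ge(\Omega-\omega)N_a-{\rm const}$, each sector has a
finite number $n_m$ of open channels, for which
$\Delta_a^{(m)}=-k_a^2<0$. These include every inelastic sideband that the
electron can reach. By mirror symmetry the same $n_m\times n_m$
transmission matrix ${\bf t}_m(E)$ describes both directions, so there is
no photocurrent at zero bias. If the field vanishes in the leads, the dc
current is \cite{MB}
\begin{equation}\label{I}
I=\frac{2e}{h}\int dE\,{\cal T}(E)\,[n_L(E)-n_R(E)],\qquad
0\le{\cal T}\le\sum_{m}{\rm Tr}\,{\bf t}_m^\dagger{\bf t}_m .
\end{equation}
Here $n_{L,R}$ are the Fermi functions of the reservoirs, and ${\cal T}$
is the transmission probability summed over incident modes and outgoing
channels.

We call $E_F$ regular if $E_F/\Omega$ is not an integer, no
$\Delta_a^{(m)}$ vanishes, and the sums
\[
\sqrt{E_F-\Omega(N+1)}+\sqrt{E_F-\Omega(N'+1)},\qquad 0\le N\le N'\le N_F,
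\]
are all different. Only finitely many energies in a bounded interval fail
to be regular. Indeed, the sums are distinct algebraic functions of $E_F$,
since their expansions at large $E_F$ determine $N+N'$ and $N^2+N'^2$.

Our result is that, for any integer $p\ge1$, there is a smooth bounded
potential $V$, decaying exponentially in $|x|$, such that
\begin{equation}\label{main}
\begin{array}{ll}
G=(2e^2/h)\,M & \mbox{with the field off,}\\[1mm]
{\bf t}_m(E)=O\!\left((E-E_F)^p\right)\ \mbox{for all }|m|\le N_F
& \mbox{with the field on.}
\end{array}
\end{equation}
Here $G$ is the conductance at zero temperature. We prove (\ref{main}) in
two cases.
\begin{itemize}
\item[(A)] The field is uniform, $f=1$, its amplitude $F\ne0$ is
arbitrary, and $E_F$ is regular.
\item[(B)] The field is confined to a finite region, $E_F$ is regular at
$F=0$, and $0<|F|<F_0$ for a suitable $F_0>0$. The envelope can be any
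even function of compact support with $0\le f\le1$ and $f=1$ for
$|x|\le L$, provided that $L$ is large enough for the given $F$.
\end{itemize}
The potential $V$ is tuned to the given parameters. We first construct a
reflectionless widening with many trapped levels and show that their
couplings can be adjusted independently. We then reduce (\ref{main}) to
finitely many equations and solve them. The envelope is put back at the
end, so for now $f=1$.

We write $V=v(x)+U(x,\rho)$, where $U$ will be small. For $v$ we use the
following classical result \cite{KM,TQR}. Given
$0<\kappa_1<\dots<\kappa_J$, there is a smooth even potential
$v=O({\rm e}^{-2\kappa_1|x|})$, continuous in the $\kappa_j$, such that
$-\partial_x^2+v$ is reflectionless at all positive energies and has
precisely the bound state energies $-\kappa_j^2$. The normalized bound
states $\varphi_j$ alternate in parity. Because there is no reflection,
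the even and odd solutions at energy $k_a^2$ have the same phase shift,
\begin{equation}\label{cs}
c_a\simeq\frac{\cos(k_ax+\theta_a)}{\sqrt{k_a}},\qquad
s_a\simeq\frac{\sin(k_ax+\theta_a)}{\sqrt{k_a}}\qquad(x\to+\infty).
\end{equation}

Take $J=4p\max_m n_m$ and let $m_j$ run through $0,0,1,1,0,0,1,1,\dots$.
In each sector $m=m_j+2\tau$, with $\tau$ an integer, we assign to level
$j$ the transverse mode
\begin{equation}\label{b}
b_j=(\nu_j+\tau,\ \nu_0-\tau),\qquad\mbox{and set}\quad
\kappa_j^2=\Delta^{(m)}_{b_j}.
\end{equation}
By (\ref{Delta}), $\kappa_j$ does not depend on $\tau$. We first fix the
integer $\nu_0$ so large that $\nu_0-\tau\ge a_-$ for all open channels.
We then choose the integers $\nu_1,\nu_2,\dots$ successively and so large
that $\kappa_j^2>0$, $l_{b_j}>0$ and $\kappa_{j+1}>2\kappa_j$. One further
lower bound on the $\nu_j$ will appear below. We also require that
$\omega(\nu_j-\nu_0-m_j)+\Lambda$ is not a multiple of $\Omega$, which
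excludes at most one value of $\nu_j$. This ensures that no trapped level
lies at $E_F$ in the dark.

Since $\omega/\Omega$ is irrational, the value of $\Delta^{(m)}_a$
determines both $N_a$ and $l_a-m$. Hence the bound states of
$H_0=-\partial_x^2+v+\Delta^{(m)}$ at zero energy are exactly the
functions $\Phi_j=\varphi_j\chi_{b_j}$ with $m_j\equiv m$ (mod 2). Each
sector has at least $pn_m$ even and $pn_m$ odd ones.

The potential $U$ will be a finite sum of terms $u(x)J_0(q\rho)$, where
$J_0$ is a Bessel function and $u$ is real, even, smooth and of compact
support. Let $U_{ab}(x)$ denote its transverse matrix elements. We claim
that the following real numbers can be prescribed arbitrarily, in all
sectors at once:
\begin{align}
&\textstyle\int\varphi_j\varphi_{j'}U_{b_jb_{j'}}\,dx
&&\mbox{for $j\le j'$ with $\varphi_j\varphi_{j'}$ even},\label{f1}\\
&\textstyle (W_+)_{aj}=\int c_a\varphi_jU_{ab_j}\,dx
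&&\mbox{for $a$ open and $\varphi_j$ even},\label{f2}\\
&\textstyle (W_-)_{aj}=\int s_a\varphi_jU_{ab_j}\,dx
&&\mbox{for $a$ open and $\varphi_j$ odd},\label{f3}\\
&\textstyle\int(c_ac_{a'}-s_as_{a'})U_{aa'}\,dx
&&\mbox{in the dark.}\label{f4}
\end{align}
In (\ref{f4}) the modes and wave numbers are the undriven ones at $E_F$,
and $\{a,a'\}$ runs over unordered pairs of open modes, possibly equal,
with $l_a=l_{a'}\ge0$. The integrals of the other parities in
(\ref{f1})--(\ref{f3}) vanish by symmetry.

To prove the claim we show that these linear functionals of $U$ are
independent. Each is determined by the product of an even function of $x$
and a function $B_{ab}(q)=\langle\chi_a|J_0(q\rho)|\chi_b\rangle$, so we
need these products to be independent. As $x\to+\infty$ the functions of
$x$ are asymptotic to nonzero multiples of
\[
{\rm e}^{-(\kappa_j+\kappa_{j'})x},\quad
{\rm e}^{-\kappa_jx}\cos(k_ax+{\rm const}),\quad
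\cos\left((k_a+k_{a'})x+{\rm const}\right).
\]
Because $\kappa_{j+1}>2\kappa_j$ and $E_F$ is regular, two of the
functions have the same decay rate and wave number only if they are
identical. The distinct ones are independent, since the most slowly
decaying terms of a linear relation could not cancel.

It remains to compare the $B_{ab}$ within a family that shares one
function of $x$. The members of a family differ by a common shift
$(\tau,-\tau)$ of both mode labels. They therefore have the same
differences $d_\pm=b_\pm-a_\pm$ and $d=d_+-d_-$. Graf's addition theorem
gives
\begin{equation}\label{Graf}
B_{ab}(q)=\pm J_d(q\xi)\int_0^\infty R_aR_b\,J_d(q\rho)\,\rho\,d\rho .
\end{equation}
The common factor $J_d(q\xi)$ is not identically zero, because $\xi\ne0$
with the field on and $d=0$ in the dark. For (\ref{f1}) and (\ref{f4}),
the products $R_aR_b$ in a family vanish on the axis to different orders
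$l_a+l_b$. They are independent, and so are their Hankel transforms.

For (\ref{f2}) and (\ref{f3}), note that ${\rm e}^{iqy}$ is a product of
displacement operators for the two circular oscillators. By the standard
formula for their matrix elements \cite{CG}, the integral in (\ref{Graf})
is, for $d_\pm\ge0$, a nonzero multiple of
\[
q^{d_++d_-}\,{\rm e}^{-\zeta}\,
L^{(d_+)}_{a_+}(\zeta)\,L^{(d_-)}_{a_-}(\zeta),\qquad \zeta=q^2/2\Omega ,
\]
where the $L^{(d)}_a$ are Laguerre polynomials. As $d_+\to\infty$, the
polynomial $a_+!\,d_+^{-a_+}L^{(d_+)}_{a_+}$ tends to 1 coefficient by
coefficient. The polynomials $L^{(d_-)}_{a_-}$ in a family have different
degrees. The products are thus independent once the $\nu_j$ are large
enough, which proves the claim.

We now turn to the scattering problem in one sector and drop the index
$m$. A totally reflected wave incident from the left is a solution that
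decays to the right. We therefore work in the space $X$ of functions for
which ${\rm e}^{\gamma x}\psi$ is square integrable. Here
$0<\gamma<\sqrt{\Delta_a}$ for all closed channels of all sectors. Such
weighted spaces are a standard tool for waveguides \cite{NP}.

Define a Green's operator ${\cal G}$, diagonal in the channels, as
follows. In an open channel its kernel is
\begin{equation}\label{g}
g_a(x,x')=\left\{\begin{array}{ll}
s_a(x)c_a(x')-c_a(x)s_a(x'), & x<x',\\
0, & x>x'.\end{array}\right.
\end{equation}
In a closed channel $g_a$ is the usual inverse of
$-\partial_x^2+v+\Delta_a$. If $a=b_j$, the inverse is taken on the
orthogonal complement of $\varphi_j$ and is set to zero on $\varphi_j$.
Each kernel ${\rm e}^{\gamma(x-x')}g_a(x,x')$ decays exponentially in
$|x-x'|$, and for large $\Delta_a$ we have
$\|g_a\|\le(\Delta_a-\gamma^2-\max|v|)^{-1}$. Hence ${\cal G}$ is bounded
on $X$. It satisfies $H_0{\cal G}={\cal G}H_0=1-\Phi\Phi^T$, where $\Phi$
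is the row of trapped states and $\Phi^T\psi$ is the column of their
overlaps with $\psi$.

Let $Y=U-\delta$ and suppose that $\|Y{\cal G}\|<1$. Following Feshbach's
projection method \cite{Feshbach}, but with the one-sided kernel
(\ref{g}), we put
\begin{equation}\label{M}
\Psi=\Phi-{\cal G}(1+Y{\cal G})^{-1}Y\Phi,\qquad
{\cal M}=\Phi^T(1+Y{\cal G})^{-1}Y\Phi .
\end{equation}
Then $Y\Psi=(1+Y{\cal G})^{-1}Y\Phi$, and we obtain the exact identity
\begin{equation}\label{exact}
(H_0+Y)\Psi=\Phi{\cal M}.
\end{equation}
Conversely, a solution $\psi\in X$ of (\ref{rot}) obeys
$\psi=\Phi\alpha-{\cal G}Y\psi$ with $\alpha=\Phi^T\psi$. It follows that
$\psi=\Psi\alpha$ and ${\cal M}\alpha=0$. The solutions in $X$ thus
correspond one to one to null vectors of the finite real matrix
${\cal M}$.

Let $\Pi$ be the matrix of the reflection $x\to-x$ on the trapped states.
Since $g_a(-x,-x')=g_a(x',x)$, expanding (\ref{M}) in powers of $Y$ gives
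${\cal M}^T=\Pi{\cal M}\Pi$ term by term. In other words, $\Pi{\cal M}$ is
symmetric.

We set $U=\epsilon U_1+\epsilon^2U_2$ and $\delta=\epsilon^2\lambda$, and
we require the numbers (\ref{f1}) to vanish for $U_1$. The matrix
$\epsilon^{-2}{\cal M}$ is then analytic at $\epsilon=0$, where it equals
$A-\lambda$ with
\begin{equation}\label{A}
A=\Phi^TU_2\Phi-\Phi^TU_1{\cal G}U_1\Phi,\qquad
A-A^T=W_+^TW_--W_-^TW_+ .
\end{equation}
Here $W_\pm$ are the couplings (\ref{f2}) and (\ref{f3}) of $U_1$. The
second equation follows from (\ref{g}), because the closed channel kernels
are symmetric. By choosing the numbers (\ref{f1}) for $U_2$, we can make
the symmetric part of $A$ any symmetric matrix that commutes with $\Pi$.

By an orthogonal change of basis we arrange $pn$ of the trapped states
into $p$ groups of $n$, in such a way that $\Pi$ maps group $r$ to group
$p+1-r$. For the remaining, spare, states we choose $W_\pm=0$, and we let
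$A$ be the unit matrix on them, with no elements connecting them to the
groups. For the groups we choose the $n\times n$ blocks
\begin{equation}\label{choice}
(W_+)_r={\bf 1},\quad
(W_-)_r=\left(r-\tfrac{p+1}{2}\right){\bf 1},\quad
A_{rr'}=\max(r'-r,0)\,{\bf 1}.
\end{equation}
This choice is allowed. The couplings have the required parities, the
second equation in (\ref{A}) holds, and the symmetric part $|r-r'|/2$
commutes with $\Pi$. The matrix $A$ describes $p$ resonant mirrors in
series in every channel. For a single mode, a triangular matrix of this
kind underlies the multiple zeros of \cite{chain}.

So far the terms of higher order in $\epsilon$ have been left out. They
mix the channels and would in general destroy the zero. We now show that
they can be compensated exactly.

Consider the symmetric matrix $Q=\epsilon^{-2}\Pi{\cal M}$. Deleting the
rows and columns of the first group leaves a matrix that is invertible at
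$\epsilon=\lambda=0$, because the blocks $A_{rr'}$ with $r<p$ and $r'>1$
form a triangular matrix with unit diagonal. Near this point there is
therefore a unique matrix $\alpha(\lambda)$, with $n$ columns and first
block $\alpha_1={\bf 1}$, such that
\begin{equation}\label{D}
Q\alpha=\left(\begin{array}{c}D(\lambda)\\0\end{array}\right).
\end{equation}
The $n\times n$ matrix $D=\alpha^TQ\alpha$ is real, symmetric and analytic
in all parameters. At $\epsilon=0$ the spare components of $\alpha$
vanish, and (\ref{D}) reads
\[
\lambda\alpha_r=\sum_{r'>r}(r'-r)\,\alpha_{r'}\quad(r<p),\qquad
D=-\lambda\alpha_p .
\]
Working down from $r=p-1$ we find
$\alpha_{r+1}=\lambda(1+O(\lambda))\alpha_r$, so that
\begin{equation}\label{alpha}
\alpha_r=\lambda^{r-1}(1+O(\lambda))\,{\bf 1},\qquad
D=-\lambda^p(1+O(\lambda))\,{\bf 1}.
\end{equation}

To keep the first $p$ Taylor coefficients of $D$ equal to zero at finite
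$\epsilon$, we introduce $p$ real symmetric $n\times n$ matrices
$\Sigma_1,\dots,\Sigma_p$ as tuning parameters. Let $Z_r$ be the
$p\times p$ matrix with entry 1 at the positions
\[
(1,r),\quad(r,1),\quad(p,p+1-r),\quad(p+1-r,p),
\]
and entry 0 elsewhere. The matrix $Z_r\otimes\Sigma_r$ is symmetric and
commutes with $\Pi$. We may therefore let $U_2$ depend linearly on the
$\Sigma_r$ in such a way that $\Pi\sum_rZ_r\otimes\Sigma_r$ is added to
$A$ in this sector and in no other. Since $\alpha_1$ is fixed, (\ref{D})
gives $dD=\alpha^T(dQ)\alpha$. At $\epsilon=0$ and $\Sigma_r=0$ we then
get from (\ref{alpha})
\begin{equation}\label{dD}
dD=\sum_{r=1}^pC_r\,\lambda^{r-1}(1+O(\lambda))\,d\Sigma_r ,\qquad
C_1=1,\quad C_{r>1}=2 .
\end{equation}
For $r<p$ the last two positions in $Z_r$ contribute only at the higher
order $\lambda^{2p-1-r}$, and for $r=p$ they coincide with the first two.
The linearized map from the $\Sigma_r$ to the first $p$ Taylor
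coefficients of $D$ is thus triangular and invertible.

Next we formulate the condition for transparency in the dark. There the
angular momentum $l$ is conserved, and $l$ and $-l$ give the same problem.
We solve for even and odd states separately on $x>0$. The open channel
Green's functions are taken to be $-c_a(x_<)s_a(x_>)$ and
$s_a(x_<)c_a(x_>)$, respectively, where $x_<$ and $x_>$ are the smaller
and larger of the two arguments. The closed channel Green's functions
exist because no level is resonant. All these kernels are real and
symmetric, and the Born series converges on the support of $U$ for small
$\epsilon$.

Write $c$ and $s$ for the diagonal matrices of the functions (\ref{cs}).
Beyond the support of $U$, the open components of the even and odd
solutions are $c+sK_+$ and $s-cK_-$. The matrices $K_\pm$ are real,
symmetric and analytic in $U$, and
\begin{equation}\label{K}
(K_+-K_-)_{aa'}=\epsilon\int_0^\infty(c_ac_{a'}-s_as_{a'})(U_1)_{aa'}\,dx
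+O(\epsilon^2).
\end{equation}
Suppose that $K_+=K_-=K$. The even solution plus $i$ times the odd one is
then $(c+is)(1-iK)$ on the right and $(c+is)(1+iK)$ on the left. Both are
purely right moving, and $1\pm iK$ is invertible. Thus $K_+=K_-$ implies
that nothing is reflected. As further tuning parameters $\mu$ we take the
numbers (\ref{f4}) for $U_1$, keeping its numbers (\ref{f1})--(\ref{f3})
fixed.

We have arrived at the finite system of real analytic equations
\begin{equation}\label{system}
\begin{array}{ll}
\partial_\lambda^{\,r}D\,\big|_{\lambda=0}=0
& \mbox{for }0\le r<p\mbox{ and }|m|\le N_F,\\[1mm]
\epsilon^{-1}(K_+-K_-)=0 & \mbox{for }0\le l\le N_F .
\end{array}
\end{equation}
It has as many equations as unknowns $(\Sigma,\mu)$, and at $\epsilon=0$
it is solved by $\Sigma=\mu=0$. By (\ref{K}), the second line at
$\epsilon=0$ is $\mu/2=0$ and does not involve $\Sigma$. Together with
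(\ref{dD}), this shows that the Jacobian is block triangular and
invertible. By the implicit function theorem, (\ref{system}) has a
nondegenerate solution $(\Sigma,\mu)=O(\epsilon)$ for every small
$\epsilon$. We fix such an $\epsilon>0$, which defines $V$. The first line
of (\ref{main}) is now proved. The idea of cancelling all higher orders by
finitely many adjustments comes from the construction of nonreflecting
obstacles in \cite{BN,BBC}.

To prove the second line, consider the $n$ functions in the row
$\psi=\Psi\alpha$. They belong to $X$ and are analytic in $\delta$. By
(\ref{exact}), (\ref{D}) and (\ref{system}),
\begin{equation}\label{quasi}
(H_0+Y)\psi=\Phi{\cal M}\alpha,\qquad {\cal M}\alpha=O(\delta^p).
\end{equation}
At $\delta=0$ they are exact solutions. They span all solutions in $X$,
because $Q$ has an invertible submatrix of codimension $n$. According to
(\ref{g}) and (\ref{choice}), their open components to the left of the
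support of $U$ form the matrix
\begin{equation}\label{left}
-\epsilon\left(s+\tfrac{p-1}{2}\,c\right)+O(\epsilon^2).
\end{equation}
For small $\epsilon$, no nonzero combination of them can therefore decay
to the left.

This has two consequences. First, there is no bound state at $\delta=0$.
A solution with only outgoing waves carries no flux and would be a bound
state, so there is no such solution either. Since $E_F$ is not a
threshold, the Fredholm alternative for the Lippmann-Schwinger equation
shows that the scattering states are bounded uniformly for small $\delta$.

Second, let ${\bf a}(\delta)$ be the matrix of flux normalized incoming
amplitudes of $\psi$ at $x\to-\infty$. It is well defined and continuous
in $\delta$, because $V$ and $\Phi$ decay faster than
${\rm e}^{-\gamma|x|}$. The closed components of $\psi$ decay there, since
the growing exponentials do not belong to $X$. Suppose that
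${\bf a}(0)\beta=0$ for a vector $\beta$. The solution $\psi\beta$ decays
to the right and carries no current, so its outgoing amplitudes vanish as
well. It then decays to the left, and hence $\beta=0$. Thus
${\bf a}(\delta)$ has a bounded inverse for small $\delta$.

Now let $\psi_R$ be the row of scattering states incident from the right.
Far to the left it contains only outgoing waves, with amplitudes
${\bf t}$. Multiply (\ref{quasi}) by the transpose of $\psi_R$ and
integrate by parts. The boundary term at $+\infty$ vanishes, and the one
at $-\infty$ gives
\begin{equation}\label{Green}
2i\,{\bf t}^T{\bf a}(\delta)
=\left(\int\psi_R^T\,\Phi\,dx\right){\cal M}\alpha=O(\delta^p).
\end{equation}
Therefore ${\bf t}=O(\delta^p)$ in every sector, and case (A) is proved.

For case (B) we choose the integers $\nu_j$ at $F=0$. The same choice
works for all small $F\ne0$, and the leads and the illuminated region then
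have equally many open channels. The only change in (\ref{M}) is that $Y$
acquires the term $F(f-1)y$. The operator $y-\xi$ is linear in the ladder
operators of the dressed modes, and $\|g_a\|\le{\rm const}/(1+N_a)$. The
constant is uniform for small $F$, because $v$ is continuous in $F$ and no
channel changes its open, closed or resonant character. Hence $y{\cal G}$
is uniformly bounded, and there is an $F_0>0$ such that
\begin{equation}
\|F(f-1)y\,{\cal G}\|\le\tfrac12\qquad
\mbox{for $|F|<F_0$ and every envelope.}
\end{equation}

Fix such an $F\ne0$ and carry out the construction above. Take $\epsilon$
so small that also $\|(U-\delta){\cal G}\|\le1/4$ in a complex
neighborhood of the solution of (\ref{system}) and of $\delta=0$. As
$L\to\infty$, the operator $(f-1)y{\cal G}$ tends strongly to zero, and
$(f-1)y\Phi\to0$ in $X$. The geometric series in (\ref{M}) converges
uniformly in $L$, so $\Psi$ and ${\cal M}$ tend to their values for $f=1$.
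They are bounded analytic functions of $(\delta,\Sigma,\mu)$, so the
convergence is locally uniform and extends to derivatives. The dark
equations are unchanged and $\Pi{\cal M}$ is still symmetric. The
nondegenerate solution of (\ref{system}) therefore persists for all large
$L$.

To apply (\ref{Green}) we must again exclude a bound state. Suppose that
there were one for a sequence of envelopes with $L\to\infty$. By mirror
symmetry we could take it to be $\psi\beta$ with $|\beta|=1$ and with
definite parity. A subsequence would converge to a solution in $X$ for
$f=1$, nonzero and of definite parity. That solution would decay on both
sides, contradicting (\ref{left}). This completes the proof of case (B).

Inserting (\ref{main}) into (\ref{I}) gives
${\cal T}=O((E-E_F)^{2p})$. For a bias $V_b$ at zero temperature, and for
the linear conductance at temperature $\Theta$, the irradiated channel
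obeys
\begin{equation}
I=O\!\left(V_b^{\,2p+1}\right),\qquad G=O\!\left(\Theta^{2p}\right).
\end{equation}
The dips of \cite{GJS} correspond to $M=p=1$. Their exact counterpart is
obtained for $\Omega<E_F<2\Omega-\omega-\Lambda$, where only one channel
is open. Each family in (\ref{Graf}) then has one member, and it suffices
to trap the mode $(1,0)$, which is reached by absorbing one photon. The
well is $v=-2\kappa^2/\cosh^2\kappa x$ with
$\kappa^2=2\Omega-\omega-\Lambda-E_F$.

With several open channels one weakly coupled level is not enough. As long
as $\|U{\cal G}\|<1$, the number of totally reflected waves cannot exceed
the size of ${\cal M}$. Blocking $n$ channels thus requires at least $n$
resonant levels. For $p=1$ the choice (\ref{choice}) couples exactly that
many.

The construction also applies to a planar channel with confinement
$\Omega^2y^2/4$ in a uniform, linearly polarized field $Fy\cos\omega t$.
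In the frame that follows the classical motion $y=\xi\cos\omega t$
\cite{Husimi}, mode $N$ in sideband $\sigma$ has
\[
\Delta_{N\sigma}=\Omega(N+\tfrac12)-\sigma\omega-\tfrac12\Lambda-E_F .
\]
Retain all modes and the sidebands $|\sigma|\le S$, for any finite
$S\ge1$, and define regular energies with these thresholds. There is now
one sector, and all thresholds are different. Each family therefore has
one member, and the independence argument needs only nonzero matrix
elements. These are supplied by the profiles $\cos qy$ and $\sin qy$,
since the elements of ${\rm e}^{iqy}$ are nonzero multiples of
$J_{\sigma-\sigma'}(q\xi)$ times a Laguerre function. For the trapped
levels we use large $N$ with $\sigma=1$ or $\sigma=-1$, at least one of
which avoids a resonance in the dark. The rest of the proof of (A) is
unchanged and holds for every $M$.

If instead we put $F=S=0$ and drop the conditions imposed in the dark, no
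truncation is involved. We then obtain a static potential whose
$M\times M$ transmission matrix has an exact zero of order at least $p$.
For potential scatterers, this establishes that exact zero transmission
exists in the multimode regime left open in \cite{CN}. The planar driven
problem with all sidebands has infinitely many open channels, and our
proof does not cover it.

To observe the blocking, phase coherence must survive for the lifetime of
the trapped levels. Their widths, and the width of the conductance dip,
scale as $\epsilon^2$, so the phase breaking time must satisfy
$\tau_\phi^{-1}\ll\epsilon^2$ in the normalization (\ref{choice}). The
proof gives no numerical estimate of the largest admissible $\epsilon$.
The high trapped modes in (\ref{b}) were chosen to make the argument
general, and they should give very narrow dips in a weak field. Any lower
modes for which the numbers (\ref{f1})--(\ref{f4}) are independent serve
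equally well. The construction tunes $p\,n_m(n_m+1)/2$ parameters in each
sector, in addition to those that ensure transparency in the dark. In the
one-photon example above this amounts to two parameters in all.

\begin{thebibliography}{99}
\bibitem{HN} F.~Hekking and Yu.~V.~Nazarov, Phys. Rev. B {\bf 44}, 11506
(1991).
\bibitem{G94} L.~Y.~Gorelik, A.~Grincwajg, V.~Z.~Kleiner, R.~I.~Shekhter,
and M.~Jonson, Phys. Rev. Lett. {\bf 73}, 2260 (1994).
\bibitem{GJS} L.~Y.~Gorelik, M.~Jonson, and R.~I.~Shekhter,
arXiv:cond-mat/9506010.
\bibitem{Lee} H.-W.~Lee, Phys. Rev. Lett. {\bf 82}, 2358 (1999).
\bibitem{ST} S.~P.~Shipman and H.~Tu, SIAM J. Appl. Math. {\bf 72}, 216
(2012).
\bibitem{CN} L.~Chesnel and S.~A.~Nazarov, arXiv:1907.08439, in
particular Sec.~7.
\bibitem{KG} Y.~Kang and A.~Z.~Genack, Phys. Rev. B {\bf 103}, L100201
(2021); see also arXiv:2106.12640.
\bibitem{grating} S.-G.~Lee and W.-J.~Lee, arXiv:2610.05875.
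\bibitem{Reyes} S.~A.~Reyes, D.~Thuberg, D.~P\'erez, C.~Dauer, and
S.~Eggert, arXiv:1704.00019; see also arXiv:1509.00035.
\bibitem{chain} C.-Y.~Lee, G.-D.~Lin, H.~H.~Jen, and K.-T.~Lin,
arXiv:2610.17834.
\bibitem{MB} M.~Moskalets and M.~B\"uttiker, Phys. Rev. B {\bf 66}, 205320
(2002); S.~Camalet, J.~Lehmann, S.~Kohler, and P.~H\"anggi, Phys. Rev.
Lett. {\bf 90}, 210602 (2003).
\bibitem{KM} I.~Kay and H.~E.~Moses, J. Appl. Phys. {\bf 27}, 1503 (1956).
\bibitem{TQR} H.~B.~Thacker, C.~Quigg, and J.~L.~Rosner, Phys. Rev. D
{\bf 18}, 274 (1978).
\bibitem{CG} K.~E.~Cahill and R.~J.~Glauber, Phys. Rev. {\bf 177}, 1857
(1969).
\bibitem{NP} S.~A.~Nazarov and B.~A.~Plamenevsky, {\em Elliptic Problems
in Domains with Piecewise Smooth Boundaries} (de Gruyter, Berlin, 1994).
\bibitem{Feshbach} H.~Feshbach, Ann. Phys. (N.Y.) {\bf 19}, 287 (1962).
\bibitem{BN} A.-S.~Bonnet-Ben~Dhia and S.~A.~Nazarov, Acoust. Phys.
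{\bf 59}, 633 (2013).
\bibitem{BBC} A.~Bera, A.-S.~Bonnet-Ben~Dhia, and L.~Chesnel,
arXiv:2005.06939.
\bibitem{Husimi} K.~Husimi, Prog. Theor. Phys. {\bf 9}, 381 (1953).
\end{thebibliography}

\end{document}
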